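\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\un}{{\bf 1}}
\newcommand{\xx}{{\boldsymbol{x}}}
\newcommand{\yy}{{\boldsymbol{y}}}
\newcommand{\kk}{{\boldsymbol{k}}}
\newcommand{\pp}{{\boldsymbol{p}}}
\newcommand{\ff}{{\boldsymbol{f}}}
\newcommand{\ee}{{\boldsymbol{e}}}
\newcommand{\nn}{{\boldsymbol{n}}}
\newcommand{\BB}{{\boldsymbol{B}}}
\newcommand{\FF}{{\boldsymbol{F}}}
\newcommand{\JJ}{{\boldsymbol{J}}}
\newcommand{\UU}{{\boldsymbol{U}}}
\newcommand{\YY}{{\boldsymbol{Y}}}
\newcommand{\xxi}{{\boldsymbol{\xi}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\boldsymbol{\mathcal M}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A non-perturbative study of normal and anomalous tracer diffusion in fluctuating fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

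\begin{abstract}
We analyze, at arbitrary coupling, a Brownian tracer which interacts linearly with a Gaussian field under a dynamics obeying detailed balance. D\'emery and Dean found that, to lowest order in the coupling, the diffusion constant is multiplied by $1-I$, where $I$ is an explicit integral. We prove that the exact diffusion constant is positive if and only if $I$ is finite, and that the error in their formula is $O(I^2)$ uniformly over all fields. We also obtain the exact strong coupling limit. When $I$ diverges for a field with a power law spectrum, we compute the late time mean squared displacement, including its amplitude, at every nonzero coupling. The rescaled trajectory then converges to a fractional Brownian motion, or to a Brownian motion in the marginal case. The one exception is a slowly relaxing, logarithmically correlated field, such as critical model B in two dimensions. There we show that the exponent depends on the coupling when the coupling is weak and locks to a constant when it is strong.
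\end{abstract}

\maketitle

\section{Introduction}

A protein in a membrane, or a colloid in a near-critical fluid, deforms the field which surrounds it and is pushed by the fluctuations of that field. The simplest description couples a Brownian particle linearly to a Gaussian field. The drag on a particle in such a field was computed in \cite{drag}, and the effective diffusion constant $D_e$ was obtained in \cite{kubo} for a fast field and for weak coupling. D\'emery and Dean \cite{dd} then derived by path integrals the $O(h^2)$ correction to $D_e$, where $h$ is the coupling constant, for a family of models in and out of equilibrium. They left open what happens beyond weak coupling, and whether the field can make the diffusion anomalous.

Later work has treated the memory, relaxation and non-Gaussian statistics of a trapped particle \cite{basu,vent,nong}, as well as confined fields \cite{gross}; see \cite{gam} for a recent review. These studies show that slow modes produce algebraic tails. They rely on expansions in the coupling or in the relaxation time of the field, or on linearization. Such approximations do not control a free particle at late times, when the corrections can grow without bound. Rigorous results on anomalous motion exist for a differently coupled particle-field system \cite{ott} and for self-attracting path measures \cite{bss}. For a frozen logarithmically correlated potential, the renormalization group predicts an exponent which depends on the disorder \cite{bg}, and Armstrong, Bou-Rabee and Kuusi have recently established this at weak disorder \cite{abk}. To our knowledge the late time law of a free tracer in the dynamical model of \cite{dd} has not been obtained at fixed coupling.

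In this paper we address both questions of \cite{dd} for dynamics obeying detailed balance. We first show that the lowest order correction bounds the exact $D_e$ from both sides, Eq.~(\ref{main1}), and we find the strong coupling limit, Eq.~(\ref{strong}). We then treat fields for which this correction diverges. Apart from one marginal family, we obtain the exact asymptotic mean squared displacement, Eq.~(\ref{main2}), and the scaling limit of the trajectory. In the marginal family there is a transition as the coupling increases, Eqs.~(\ref{logweak}) and (\ref{logstrong}).

Our starting point is the variational formula for reversible processes \cite{kv,dfgw}, used at nonzero Laplace parameter as in \cite{lqsy,tv}. We add two ingredients. One is an exact decomposition of the Laplace transformed trajectory into a Gaussian part and an orthogonal remainder. The other is a family of trial functions obtained by composing random changes of coordinates, one for each band of Fourier modes. The idea of building trial functions scale by scale is used for frozen incompressible flows in \cite{cmow}.

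\section{The model}

The tracer position $\xx(t)\in\mathbb R^d$ and the field $\phi$ have the energy
\begin{equation}
H=\frac12\int\phi(\yy)\Delta\phi(\yy)\,d\yy-hK\phi(\xx)
\end{equation}
and evolve as in \cite{dd}:
\begin{align}
\dot\xx&=h\kappa_x\nabla K\phi(\xx)+\sqrt{2D}\,\dot\BB,\label{x}\\
\dot\phi(\yy)&=-\kappa_\phi R\Delta\phi(\yy)+h\kappa_\phi RK(\yy-\xx)+\nu(\yy,t).\label{phi}
\end{align}
Here $\Delta$, $K$ and $R$ are self-adjoint convolution operators, $\BB$ is a standard Brownian motion, and $D=T\kappa_x>0$ is the bare diffusion constant. The Gaussian noise $\nu$ has correlation $2T\kappa_\phi R(\yy-\yy')\delta(t-t')$. We set $\xx(0)=0$ and draw the initial field from the weight $e^{-H/T}$. The models of \cite{dd} with feedback parameter $\zeta>0$ and temperatures related by $T_\phi=\zeta T_x$ reduce to this one on replacing $h^2$ by $\zeta h^2$.

The field enters only through the relaxation rates and the weights of its Fourier modes,
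\begin{equation}
a(\kk)=\kappa_\phi\tilde R(\kk)\tilde\Delta(\kk),\qquad
d\mu=\frac{h^2\tilde K(\kk)^2}{T\tilde\Delta(\kk)}\frac{d^d\kk}{(2\pi)^d}.
\end{equation}
We allow any nonzero measure $\mu$ on $0<k\le\Lambda$ with $\int k^2d\mu<\infty$, including a finite set of modes. Here $k=|\kk|$ and $\Lambda$ is a microscopic cutoff. The rate $a$ is positive and bounded, but need not be bounded away from zero. We assume that $\mu$ and $a$ are invariant under permutations and sign changes of the coordinates. All sets of modes used below have this symmetry, so that $\kk\kk^T$ can be replaced by $k^2\un/d$ in integrals against symmetric functions.

The quantities of interest are
\begin{equation}
M(t)=\frac1d\av{|\xx(t)|^2},\qquad
D_e=\lim_{t\to\infty}\frac{M(t)}{2t},\qquad
\cD(\lambda)=\frac{\lambda^2}{2}\int_0^\infty e^{-\lambda t}M(t)\,dt .
\end{equation}
In this notation the result of \cite{kubo,dd} for detailed balance is
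\begin{equation}\label{pert}
D_e\simeq D(1-I),\qquad I=\frac1d\int\frac{Dk^2}{Dk^2+a}\,d\mu .
\end{equation}
For a set of modes $\cB$ we also define
\begin{equation}
\Sigma_\cB(\lambda)=\frac1d\int_\cB\frac{k^2}{\lambda+a}\,d\mu ,
\end{equation}
and we omit the index when all modes are included. The quantity $T\Sigma(0)$ is the drag coefficient of \cite{drag}.

We write $\|X\|_p=\av{|X|^p}^{1/p}$. The symbol $\lesssim$ denotes an inequality up to a constant which may depend on the model and on $p$, but not on the time or length scale considered. The symbol $\asymp$ denotes such an inequality in both directions.

\section{Effective equation and variational formalism}

\subsection{The field seen from the tracer}

Solving Eq.~(\ref{phi}) gives the closed equation of \cite{dd},
\begin{equation}\label{eff}
\dot\xx(t)=-D\int d\mu\,\kk\int_{-\infty}^t a\,e^{-a(t-u)}\sin\big(\kk\cdot[\xx(t)-\xx(u)]\big)du
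+D\,\boldsymbol\Xi(\xx(t),t)+\sqrt{2D}\,\dot\BB .
\end{equation}
Our initial condition corresponds to $\xx(u)=0$ for $u<0$. The centered Gaussian field $\boldsymbol\Xi$ has covariance $\int\kk\kk^T\cos(\kk\cdot[\yy-\yy'])e^{-a|t-t'|}d\mu$.

We give complex functions of $\kk$ the real scalar product $(u,v)=\mathrm{Re}\int\bar uv\,d\mu$, with norm $\|\cdot\|$. A standard white noise $\eta$ is a centered Gaussian field with $\av{(\eta,u)^2}=\|u\|^2$, and $W(t)$ denotes the corresponding Wiener process. Equation (\ref{eff}) also follows from
\begin{equation}\label{sys}
d\xx=D\,(\psi,i\kk e^{i\kk\cdot\xx})\,dt+\sqrt{2D}\,d\BB,\qquad
d\psi=-a\,(\psi-e^{i\kk\cdot\xx})\,dt+\sqrt{2a}\,dW,
\end{equation}
when $\psi(0)-1$ is a standard white noise. We work with this representation. In the frame of the tracer the field fluctuation and its noise are
\begin{equation}
\eta=e^{-i\kk\cdot\xx}\psi-1,\qquad d\widetilde W=e^{-i\kk\cdot\xx}dW .
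\end{equation}
Multiplication by a phase is an isometry. By L\'evy's characterization, $\widetilde W$ is therefore a Wiener process independent of $\BB$ and $\eta(0)$.

It is enough to carry out the calculations for finitely many modes. To see this, round each component of $\kk$ towards zero, and $a$ upwards, to a multiple of $1/n$ in Eq.~(\ref{sys}). Only finitely many averages of $\psi$ then act on the tracer, and the corresponding cells can be subdivided as required. As $n\to\infty$ the memory kernel in Eq.~(\ref{eff}) converges locally uniformly, with a bounded Lipschitz constant. The field $\boldsymbol\Xi$ and all its spatial derivatives converge in mean square. By Gronwall's lemma the trajectories converge in probability. They also converge in every $L^p$, because Eq.~(\ref{mom}) below gives $\|\xx(t)\|_p\le C_p\sqrt{Dt}$ uniformly in $n$. Each of our estimates at fixed $\lambda$ or $t$ involves finitely many integrals over $\mu$, and passes to the limit by dominated convergence. The limit $n\to\infty$ is always taken before the late time limit.

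\subsection{Variational formula}

For finitely many modes, Eq.~(\ref{sys}) is a gradient diffusion with energy $\frac12\|\psi-e^{i\kk\cdot\xx}\|^2=\frac12\|\eta\|^2$. Hence $\eta(t)$ is a stationary reversible process with standard Gaussian law, and $\xx(t)$ has stationary increments. Let $L$ be the generator of $\eta$. The drift of the tracer is $D\FF$, with $\FF=(\eta,i\kk)$.

Let $\delta f$ denote the gradient of a function $f(\eta)$. Its derivative with respect to $x_j$ at fixed $\psi$ is
\begin{equation}\label{der}
\partial_jf=-\big(ik_j(\eta+1),\delta f\big).
\end{equation}
The part linear in $\eta$ generates a rotation, which preserves the Gaussian law. Gaussian integration by parts thus gives
\begin{equation}\label{ibp}
\av{\partial_jf}=-\av{(ik_j,\delta f)}=-\av{F_jf},\qquad
-\av{fLf}=\av{D|\partial f|^2+\|\sqrt a\,\delta f\|^2}.
\end{equation}
For a vector function $\ff(\eta)$, write $(\partial\ff)_{ij}=\partial_jf_i$. The martingale part of $\xx+\ff(\eta)$ is
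\begin{equation}
d\cM=\sqrt{2D}\,(\un+\partial\ff)\,d\BB+(\delta\ff,\sqrt{2a}\,d\widetilde W).
\end{equation}
Its quadratic variation is $2P\,dt$, where
\begin{equation}
P_{ij}=D\big[(\un+\partial\ff)(\un+\partial\ff)^T\big]_{ij}+(a\,\delta f_i,\delta f_j).
\end{equation}
We set $q=\mathrm{tr}\,P$.

By Eq.~(\ref{ibp}), the minimizer $\ff_\lambda$ of $\av{q+\lambda|\ff|^2}$ solves $(\lambda-L)\ff_\lambda=D\FF$. It\^o's formula applied to $e^{-\lambda t}\ff_\lambda(\eta(t))$ gives
\begin{equation}\label{Y}
\YY(\lambda)\equiv\int_0^\infty e^{-\lambda t}d\xx(t)=\ff_\lambda(\eta(0))+\int_0^\infty e^{-\lambda t}d\cM .
\end{equation}
The right hand side has mean square $\av{q+\lambda|\ff_\lambda|^2}/\lambda$. By stationarity of the increments, the left hand side has mean square $d\,\cD(\lambda)/\lambda$. Therefore
\begin{equation}\label{var}
\cD(\lambda)=\frac1d\inf_\ff\av{q+\lambda|\ff|^2}.
\end{equation}
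By a cutoff in $\|\eta\|$, the infimum may be restricted to smooth compactly supported functions.

We need two standard consequences of reversibility. First, the minimum in Eq.~(\ref{var}) equals $D-D^2\av{F_1(\lambda-L)^{-1}F_1}$ and is nonnegative. By the spectral theorem, $M(t)$ is then a positive combination of $t$ and of functions $1-e^{-\omega t}$. In particular $M$ is nondecreasing and concave, so that $D_e$ exists and
\begin{equation}\label{conc}
D_e=\inf_{\lambda>0}\cD(\lambda),\qquad M(t)\asymp t\,\cD(1/t).
\end{equation}
Second, the increment of $\xx+\ff(\eta)$ over $[0,t]$ is half the difference between the martingale $\cM$ and the corresponding martingale of the time reversed path \cite{lz}. The Burkholder--Davis--Gundy inequality then gives, for any trial function and any $p\ge2$,
\begin{equation}\label{mom}
\|\xx(t)\|_p\le2\|\ff\|_p+C_p\sqrt{t\,\|q\|_{p/2}} .
\end{equation}

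\subsection{Comparison with a linear Langevin equation}

We define a Gaussian process $\xx_{\rm lin}$, starting at the origin, by
\begin{equation}\label{gle}
\frac{\dot\xx_{\rm lin}(t)}{D}+\int_0^t\gamma(t-u)\,\dot\xx_{\rm lin}(u)\,du
=\Big(e^{-at}\eta(0)+\int_0^te^{-a(t-u)}\sqrt{2a}\,d\widetilde W(u),\,i\kk\Big)+\sqrt{\frac2D}\,\dot\BB ,
\end{equation}
where $\gamma(t)=d^{-1}\int k^2e^{-at}d\mu$. This is the linearization of Eq.~(\ref{eff}), driven by the noise seen from the true tracer. With $\cD_{\rm lin}(\lambda)=[D^{-1}+\Sigma(\lambda)]^{-1}$, the analogue of Eq.~(\ref{Y}) is
\begin{equation}
\frac{\YY_{\rm lin}}{\cD_{\rm lin}}=\Big(\eta(0),\frac{i\kk}{\lambda+a}\Big)
+\int_0^\infty e^{-\lambda t}\left[\Big(\sqrt{2a}\,d\widetilde W,\frac{i\kk}{\lambda+a}\Big)+\sqrt{\frac2D}\,d\BB\right].
\end{equation}
It\^o's isometry gives $\av{Y_{{\rm lin},1}^2}=\cD_{\rm lin}/\lambda$. If $f$ is the first component of $\ff_\lambda$, it also gives
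\begin{align}
\frac{\av{Y_1Y_{{\rm lin},1}}}{\cD_{\rm lin}}
&=\av{\Big(\delta f,\frac{ik_1}{\lambda+a}\Big)}
+\frac1\lambda\av{\Big(\delta f,\frac{iak_1}{\lambda+a}\Big)+1+\partial_1f}\nonumber\\
&=\frac1\lambda\av{(\delta f,ik_1)+1+\partial_1f}=\frac1\lambda .
\end{align}
In the last step the unknown function cancels by Eq.~(\ref{ibp}). We obtain the exact identity
\begin{equation}\label{pyth}
\av{|\YY(\lambda)-\YY_{\rm lin}(\lambda)|^2}=\frac d\lambda\big[\cD(\lambda)-\cD_{\rm lin}(\lambda)\big].
\end{equation}
It shows that
\begin{equation}\label{low}
\cD(\lambda)\ge\frac1{D^{-1}+\Sigma(\lambda)},
\end{equation}
and that $\YY(\lambda)$ is close to a Gaussian variable whenever this bound is nearly attained.

\subsection{Adding a band of modes to a trial function}\label{sec:step}

Suppose that $\ff$ does not depend on the modes in a set $\cB\subset\{k\le r\}$. Choose a bounded symmetric function $c(\kk)\ge0$ which vanishes outside $\cB$, and put
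\begin{equation}
m=\frac1d\int k^2c\,d\mu,\qquad v=\frac1d\int k^4c^2d\mu,\qquad
b=\int ak^2c^2d\mu,\qquad\sigma^2=\int k^2c^2d\mu .
\end{equation}
We always take $m\le1$. We define a new trial function by the change of coordinates
\begin{equation}
\xx+\ff'=\boldsymbol\Psi(\xx+\ff),\qquad\boldsymbol\Psi(\yy)=\yy+(\psi,i\kk c\,e^{i\kk\cdot\yy}).
\end{equation}
In the frame of the tracer this reads $\ff'=\UU(\ff)+\xxi(\ff)$, where
\begin{equation}
\UU(\yy)=\yy-\int\kk c\sin(\kk\cdot\yy)\,d\mu,\qquad\xxi(\yy)=(\eta,i\kk c\,e^{i\kk\cdot\yy}).
\end{equation}
The matrix $\nabla\UU(\ff)=(1-m)\un+\int\kk\kk^Tc\,[1-\cos(\kk\cdot\ff)]\,d\mu$ lies between $0$ and $\chi\un$, with
\begin{equation}\label{chi}
\chi=1-m+m\min\big(2,\tfrac12r^2|\ff|^2\big).
\end{equation}
In particular $\chi\le\min(2,r|\ff|)$ when $m=1$.

By the chain rule, every derivative of $\xx+\ff$ with respect to $\xx$ or to a mode outside $\cB$ is multiplied by $G=\nabla\UU(\ff)+\nabla\xxi(\ff)$. The derivatives with respect to the modes in $\cB$ contribute exactly $b$. Hence $q'=\mathrm{tr}(GPG^T)+b$, and
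\begin{equation}\label{path}
q'\le\big(\chi+|\nabla\xxi(\ff)|\big)^2q+b,\qquad|\ff'|\le\chi|\ff|+|\xxi(\ff)| .
\end{equation}
Now fix the components of $\eta$ outside $\cB$, and let $\av{\cdot}_\cB$ denote the average over the others. The variables $\xxi(\ff)$ and $\nabla\xxi(\ff)$ are then centered Gaussians, with $\av{|\xxi|^2}_\cB=\sigma^2$ and $\av{\nabla\xxi^T\nabla\xxi}_\cB=v\un$. They are independent, because the functions $ik_lce^{i\kk\cdot\yy}$ and $k_ik_jce^{i\kk\cdot\yy}$ are orthogonal for the real scalar product. It follows that $q'$ and $\ff'$ are independent under $\av{\cdot}_\cB$, and that
\begin{equation}\label{step}
\av{q'}_\cB\le(\chi^2+v)\,q+b,\qquad\av{|\ff'|^2}_\cB\le\chi^2|\ff|^2+\sigma^2 .
\end{equation}

A useful choice is
\begin{equation}\label{opt}
c=\frac1{(\lambda+a)\,\Sigma_\cB(\lambda)}\quad\text{on }\cB,
\end{equation}
for which $m=1$ and $b+\lambda\sigma^2=d/\Sigma_\cB(\lambda)$. Inserting $\ff'$ in Eq.~(\ref{var}) then gives
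\begin{equation}\label{last}
\cD(\lambda)\le\frac1{\Sigma_\cB(\lambda)}+\frac1d\av{(r^2|\ff|^2+v)\,q+\lambda r^2|\ff|^4}.
\end{equation}
The lower bound (\ref{low}) is thus nearly attained if $\cB$ carries most of $\Sigma$, while the other modes can be used to make the last average small. All our constructions start from $\ff=0$, for which $q=dD$.

\section{Non-perturbative results for the effective diffusion constant}

\subsection{Bounds at arbitrary coupling}\label{sec:dual}

A single step from $\ff=0$, using all the modes, gives
\[
\cD(\lambda)\le D(1-m)^2+\frac1d\int k^2c^2(\lambda+a+Dk^2)\,d\mu .
\]
The best $c$ is proportional to $(\lambda+a+Dk^2)^{-1}$, and it yields
\begin{equation}\label{up}
\frac D{\cD(\lambda)}\ge1+\frac1d\int\frac{Dk^2}{\lambda+a+Dk^2}\,d\mu .
\end{equation}
Letting $\lambda\to0$ we find $D/D_e\ge1+I$.

For the opposite bound we use a trial current linear in the field, in the spirit of the classical bounds for composites \cite{beran}. Let $\theta=Dk^2/(Dk^2+a)$. We separate the slow modes $\cA=\{\theta\ge\frac12\}$ from the fast modes $\cB=\{\theta<\frac12\}$, and put
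\begin{equation}
u=\mu(\cA),\qquad w=\int_\cB\frac{Dk^2}{a}\,d\mu,\qquad\text{so that}\quad u+w\le2\int\theta\,d\mu=2dI .
\end{equation}
Set $\omega=\eta+1_\cA$ and $V=(\omega,1_\cA)$, where $1_\cA$ is the indicator function of $\cA$. Let $\av{\cdot}_0$ be the average for which $\omega$ is a standard white noise. The physical average is $\av{X}=\av{e^{V-u/2}X}_0$. Equation (\ref{der}) becomes
\[
\partial_jf=\partial_j^0f-(ik_j1_\cB,\delta f),\qquad\partial^0_jf=-(ik_j\omega,\delta f),
\]
and $\partial^0_j$ is antisymmetric for $\av{\cdot}_0$.

With $\ee$ the first unit vector, define
\begin{equation}
\pp=1_\cA\,\ee-\theta\,\frac{k_1\kk}{k^2},\qquad\JJ=\ee+(\omega,\pp),\qquad S=i\kk\cdot(\pp+1_\cB\JJ).
\end{equation}
Since $\partial^0\cdot\JJ=(\omega,i\kk\cdot\pp)$, two integrations by parts give $\av{\JJ\cdot\partial^0f}_0=-\av{(i\kk\cdot\pp,\delta f)}_0$. For every $f$ we therefore have
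\begin{equation}
\av{\JJ\cdot(\ee+\partial f)+(S,\delta f)}_0=1 .
\end{equation}
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{cs}
1\le\av{D|\ee+\partial f|^2+\|\sqrt a\,\delta f\|^2}\;
e^u\av{e^{-V-u/2}\left(\frac{|\JJ|^2}D+\Big\|\frac S{\sqrt a}\Big\|^2\right)}_0 .
\end{equation}
By Eq.~(\ref{var}) and symmetry, the infimum of the first factor is $D_e$. The weight $e^{-V-u/2}$ shifts the mean of $\omega$ to $-1_\cA$. Under this weight $\JJ$ has mean $\ee-\nn$ and covariance $C$, where $\nn=\int_\cA\pp\,d\mu$ and $C=\int\pp\pp^Td\mu$. Hence
\begin{equation}
\frac D{D_e}\le e^u\left\{|\ee-\nn|^2+\mathrm{tr}\,C+\int\frac{Dk_1^2(1-\theta)^2}a\,d\mu
+\int_\cB\frac Da\Big[(\kk\cdot\nn)^2-2k_1(1-\theta)\,\kk\cdot\nn+\kk^TC\kk\Big]d\mu\right\}.
\end{equation}
The leading terms combine through the identities
\[
\mathrm{tr}\,C-2n_1=-u+\int\theta^2\frac{k_1^2}{k^2}\,d\mu,\qquad
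\frac{Dk^2(1-\theta)^2}a=\theta(1-\theta),\qquad\int\theta\frac{k_1^2}{k^2}\,d\mu=I .
\]
For the other terms we use $|\nn|\le u$ and $\mathrm{tr}\,C\le u+w$. This gives
\begin{equation}
\frac D{D_e}\le e^u\big\{1-u+I+u^2+3uw+w^2+u^2w\big\}.
\end{equation}
The last four terms add up to at most $5(dI)^2+2(dI)^3$. Moreover $e^u(1-u)\le1$ and $e^uI\le I+2(dI)^2e^u$. The rounding of the modes can only decrease $I$, so the resulting lower bound on $\cD(\lambda)\ge D_e$ survives the limit $n\to\infty$. We have shown that
\begin{equation}\label{main1}
\boxed{\;1+I\;\le\;\frac D{D_e}\;\le\;1+I+7(dI)^2e^{3dI}\;}
\end{equation}
for every field and every coupling.

This is our first main result. It shows that $D_e/D=1-I+O(I^2)$, with a constant which depends only on $d$, however slowly the field relaxes. It also shows that {\em $D_e>0$ if and only if $I<\infty$}. Since $I$ is proportional to $h^2$, increasing the coupling can never turn normal diffusion into subdiffusion.

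\subsection{Strong coupling}

We now let $h\to\infty$ with the other parameters fixed. Fix a small $\epsilon>0$ and consider the modes with $a\ge\epsilon$. We split each of them into two independent copies, with weights $\epsilon\,d\mu$ and $(1-\epsilon)\,d\mu$. This leaves Eq.~(\ref{eff}) unchanged. We add the two copies in turn, using Eq.~(\ref{opt}) with $\lambda=0$.

At both steps $v$, $b$ and $\sigma^2$ are $O(h^{-2})$. After the first step, Eq.~(\ref{path}) gives $\|q\|_p=O(h^{-2})$ and $\|\ff\|_p=O(h^{-1})$. The second step then gives
\[
D_e\le\frac1{(1-\epsilon)\,\Sigma_{\{a\ge\epsilon\}}(0)}+O(h^{-4}).
\]
Letting $h\to\infty$ and then $\epsilon\to0$, and comparing with Eq.~(\ref{low}), we obtain
\begin{equation}\label{strong}
\lim_{h\to\infty}h^2D_e=\frac{h^2}{\Sigma(0)}
=dT\kappa_\phi\left[\int\frac{d^d\kk}{(2\pi)^d}\frac{k^2\tilde K(\kk)^2}{\tilde R(\kk)\tilde\Delta(\kk)^2}\right]^{-1}.
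\end{equation}
The limit is zero if the integral diverges. Thus the Einstein relation with the drag coefficient of \cite{drag}, which governs the fast field limit \cite{kubo}, is always a lower bound on $D_e$. It becomes exact at strong coupling, whatever the speed of the field.

\section{Anomalous diffusion}

We now consider fields with a power law spectrum at small wave vectors,
\begin{equation}\label{pl}
\int_{k\le r}k^2d\mu\underset{r\to0}{\sim}\frac{g\,r^s}s,\qquad a(\kk)\underset{k\to0}{\sim}a_0k^z,
\end{equation}
where $g,s,a_0,z>0$ and $a$ is bounded below away from the origin. The amplitude $g$ is proportional to $h^2$. By Eq.~(\ref{main1}), the motion is subdiffusive exactly when $s\le\min(z,2)$. Put $\alpha=s/z$. As $\lambda\to0$,
\begin{equation}\label{sig}
\Sigma(\lambda)\sim\frac gd\int_0^1\frac{r^{s-1}dr}{\lambda+a_0r^z}\sim
\begin{cases}
\dfrac{\pi g\,\lambda^{\alpha-1}}{dz\,a_0^\alpha\sin\pi\alpha},&s<z,\\[3mm]
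\dfrac g{dz\,a_0}\ln\dfrac1\lambda,&s=z.
\end{cases}
\end{equation}
There are three subdiffusive cases: $s<\min(z,2)$, $s=z\le2$, and $s=2<z$.

\subsection{Derivation of the mean squared displacement}

We show that the bound (\ref{low}) is asymptotically attained in the first two cases.

\subsubsection{The case $s<\min(z,2)$}

Fix an integer $N\ge2(z-s)/(2-s)$. For small $r$, let $r_j=r^{j/N}$. We add in turn the disjoint bands $r_j<k\le2r_j$, for $j=1,\dots,N$, each with constant $c$ and $m=1$. By Eq.~(\ref{pl}) we have $c\asymp r_j^{-s}$ on band $j$, so that
\[
\sigma_j^2\lesssim r_j^{-s},\qquad v_j\lesssim r_j^{2-s},\qquad b_j\lesssim r_j^{z-s}.
\]
The second inequality in Eq.~(\ref{path}), with $\chi\le2$, gives $\|\ff_j\|_p\lesssim r_j^{-s/2}$ for all $p$. The first, with $\chi\le2r_j|\ff_{j-1}|$ and H\"older's inequality, gives
\begin{equation}
\|q_j\|_p\lesssim r_j^{2-s}\|q_{j-1}\|_{2p}+r_j^{z-s}.
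\end{equation}
Since $N$ is fixed, we can iterate this to get $\|q_N\|_p\lesssim\sum_{j=0}^Nr_j^{z-s}\prod_{i=j+1}^Nr_i^{2-s}$. The power of $r$ in the $j$th term is
\[
\frac jN(z-s)+\frac{N-j}N\,\frac{(2-s)(N+j+1)}2\;\ge\;z-s .
\]
We have thus constructed a trial function which depends only on the modes with $k>r$, and which satisfies
\begin{equation}\label{prep}
\|\ff\|_p\lesssim r^{-s/2},\qquad\|q\|_p\lesssim r^{z-s}\qquad\text{for all }p<\infty .
\end{equation}
Equation (\ref{mom}), with $r=t^{-1/z}$ at late times and $\ff=0$ at early times, gives
\begin{equation}\label{mom1}
\|\xx(t)\|_p^2\lesssim\min(t,t^\alpha).
\end{equation}

Next take $r=\ell\lambda^{1/z}$ with $\ell$ fixed, and add the set $\cB=\{k\le r\}$ using Eq.~(\ref{opt}). We have $\Sigma_\cB(\lambda)\asymp r^{s-z}$ and
\[
v\le\frac{r^2\sigma^2}d\le\frac{r^2}{\lambda\Sigma_\cB(\lambda)}\lesssim r^{2-s}.
\]
Equations (\ref{last}) and (\ref{prep}) then give
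\begin{equation}
\cD(\lambda)\le\frac{1+O(r^{2-s})}{\Sigma_\cB(\lambda)}.
\end{equation}
As $\lambda\to0$, the ratio $\Sigma_\cB/\Sigma$ tends to the fraction of the convergent integral $\int_0^\infty y^{s-1}(1+a_0y^z)^{-1}dy$ which comes from $y\le\ell$. Letting $\ell\to\infty$ and using Eq.~(\ref{low}), we conclude that
\begin{equation}\label{sat}
\cD(\lambda)\sim\cD_{\rm lin}(\lambda)\sim\frac1{\Sigma(\lambda)}\qquad(\lambda\to0).
\end{equation}

\subsubsection{The case $s=z\le2$}

Here $k^2\le C_0a$ for some constant $C_0$, so the choice (\ref{opt}) always has $v\le C_0/\Sigma_\cB(\lambda)$. A single step with all the modes gives $\|q\|_p\lesssim1/\Sigma(\lambda)$ and $\|\ff\|_p^2\lesssim1/[\lambda\Sigma(\lambda)]$. Equation (\ref{mom}) with $\lambda=1/t$ then shows that
\begin{equation}\label{mom2}
\|\xx(t)\|_p^2\lesssim\frac t{\ln(2+t)} .
\end{equation}

Two steps give the exact constant. First we add the modes $k>\rho$, using Eq.~(\ref{opt}) with $\lambda=0$. The resulting trial function does not depend on $\lambda$, has finite moments, and satisfies
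\[
\frac{\av q}d\le\frac{C_0D+1}{\Sigma_{\{k>\rho\}}(0)}\equiv\epsilon_\rho,\qquad\epsilon_\rho\to0\ \text{ as }\rho\to0 .
\]
Then we add $\cB=\{k\le r\}$ with $r=1/\ln(1/\lambda)<\rho$. The omitted modes contribute only $O(\ln\ln(1/\lambda))$ to $\Sigma$, so $\Sigma_\cB\sim\Sigma$. Equation (\ref{last}) becomes
\[
\cD(\lambda)\le\frac{1+C_0\epsilon_\rho}{\Sigma_\cB(\lambda)}+O\big(\ln^{-2}(1/\lambda)\big).
\]
Letting $\lambda\to0$ and then $\rho\to0$ proves Eq.~(\ref{sat}) in this case too.

\subsubsection{Result}

Karamata's theorem \cite{bgt} states that if $M$ is nondecreasing, $l$ is slowly varying and $\int e^{-\lambda t}dM(t)\sim\lambda^{-\alpha}l(1/\lambda)$ as $\lambda\to0$, then $M(t)\sim t^\alpha l(t)/\Gamma(1+\alpha)$. Here the transform equals $2\cD(\lambda)/\lambda$. Equations (\ref{sig}) and (\ref{sat}) therefore give, for every $h\ne0$,
\begin{equation}\label{main2}
\boxed{\;\frac{\av{|\xx(t)|^2}}d\underset{t\to\infty}{\sim}
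\begin{cases}
\dfrac{2dz\sin\pi\alpha}{\pi g\,\Gamma(1+\alpha)}\,(a_0t)^\alpha,&s<\min(z,2),\\[4mm]
\dfrac{2dz}g\,\dfrac{a_0t}{\ln t},&s=z\le2 .
\end{cases}\;}
\end{equation}
This is our second main result. The amplitude does not depend on the bare diffusion constant or on the short distance properties of the field. It is proportional to $1/h^2$, so no finite order of perturbation theory can produce it.

\subsection{Scaling limit of the trajectory}

In the same two cases, consider the rescaled path $\xx^\tau(t)=\xx(\tau t)/\sqrt{M(\tau)}$. For large $\tau$, Eqs.~(\ref{mom1}), (\ref{mom2}) and (\ref{main2}) give
\[
\|\xx^\tau(t)-\xx^\tau(t')\|_p^2\lesssim|t-t'|^{\alpha/2}+|t-t'|\qquad\text{for all }p .
\]
By Kolmogorov's criterion the laws of these paths are tight. Along any convergent subsequence, the same bound shows that their moments converge, and that their Laplace transforms converge jointly in law.

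The transform $\int e^{-\lambda t}d\xx^\tau(t)$ equals $\YY(\lambda/\tau)/\sqrt{M(\tau)}$. By Eqs.~(\ref{pyth}) and (\ref{sat}), it differs from $\YY_{\rm lin}(\lambda/\tau)/\sqrt{M(\tau)}$ by a term which tends to zero in mean square. The Laplace transforms of any limit process $\xx^\infty$ are thus jointly Gaussian and centered.

Each coordinate of $\xx^\infty(t)$ belongs to the closed linear span of these transforms. Indeed, if a square integrable variable $X$ is orthogonal to all of them, the continuous function $\av{X\xx^\infty(t)}$ has zero Laplace transform and so vanishes. Hence $\xx^\infty$ is Gaussian. It has stationary increments, each coordinate has variance $t^\alpha$, and different coordinates are uncorrelated by reflection symmetry. These properties determine its law.

We conclude that {\em $\xx^\tau$ converges in law, uniformly on bounded time intervals and with all its moments, to a $d$-dimensional fractional Brownian motion of Hurst index $s/(2z)$.} For $s=z$ the limit is ordinary Brownian motion. Such subdiffusion is familiar for linear Langevin equations with power law memory \cite{kou}. Here it is established for the nonlinear equation (\ref{eff}) at fixed coupling.

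\subsection{Slow logarithmically correlated fields}

It remains to treat $s=2<z$. Now $g$ is dimensionless, and Eq.~(\ref{pl}) implies that $\mu(r/y<k\le r)\to g\ln y$ as $r\to0$, for any $y>1$. The linear equation (\ref{gle}) predicts $M(t)\asymp t^{2/z}$. We show that this is wrong at small $g$ and right at large $g$.

\subsubsection{A second lower bound}

Split the modes into two sets $\cA$ and $\cB$, with $\mu(\cA)<\infty$. For any trial function put
\[
\bar\ff=\av\ff_\cB,\qquad\varphi_i=\av{1_\cB\,\delta f_i}_\cB,\qquad Z_{ij}=(ik_j,\varphi_i).
\]
Equation (\ref{der}) gives $\av{\partial\ff}_\cB=\partial\bar\ff-Z$. Since $\varphi_i$ is the first Hermite coefficient of $f_i$, we have $\av{f_i^2}_\cB\ge\|\varphi_i\|^2$. The functions $ik_j1_\cB/\sqrt{\lambda+a}$ are orthogonal with squared norm $\Sigma_\cB$, so Bessel's inequality gives $\sum_jZ_{ij}^2\le\Sigma_\cB\|\sqrt{\lambda+a}\,\varphi_i\|^2$. Writing $|\cdot|$ for the Hilbert--Schmidt norm, Jensen's inequality then yields
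\begin{equation}\label{cond}
\av{q+\lambda|\ff|^2}_\cB\ge D|\un+\partial\bar\ff-Z|^2+\frac{|Z|^2}{\Sigma_\cB(\lambda)}
\ge\frac{|\un+\partial\bar\ff|^2}{D^{-1}+\Sigma_\cB(\lambda)} .
\end{equation}

Define $\omega$, $V$, $u=\mu(\cA)$ and $\av{\cdot}_0$ from this $\cA$ as in Sec.~\ref{sec:dual}. On functions of the modes in $\cA$ we have $\partial=\partial^0$, so $\av{\un+\partial\bar\ff}_0=\un$. The Cauchy--Schwarz inequality gives $\av{|\un+\partial\bar\ff|^2}\ge de^{-u}$.

For $d=2$ this can be improved by planar duality \cite{dyk}. Let $\boldsymbol E_1(\omega)$ and $\boldsymbol E_2(\omega)$ be the rows of $\un+\partial\bar\ff$. The derivatives $\partial^0_j$ commute with each other and with $\omega\to-\omega$. Integrating by parts, we find
\[
1=\av{\det\big(\boldsymbol E_1(\omega),\boldsymbol E_2(-\omega)\big)}_0
\le\tfrac12\av{e^V|\boldsymbol E_1(\omega)|^2+e^{-V}|\boldsymbol E_2(-\omega)|^2}_0
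=\tfrac12e^{u/2}\av{|\un+\partial\bar\ff|^2}.
\]

We now choose $\cA=\{k>\sqrt\lambda\}$. Then $\Sigma_\cB(\lambda)=O(1)$ and $u\sim\frac12g\ln(1/\lambda)$. Equations (\ref{var}), (\ref{conc}) and (\ref{cond}) give, for all $g$,
\begin{equation}\label{loglow}
M(t)\ge t^{1-g/2-o(1)}\quad\text{in any dimension},\qquad M(t)\ge t^{1-g/4-o(1)}\quad\text{for }d=2 .
\end{equation}

\subsubsection{Weak coupling}

Let $r_j=r_0e^{-j}$, and let $g_j$ be the weight of the band $r_{j+1}<k\le r_j$. We take $r_0$ so small that $|g_j-g|\le g^2$ for all $j\ge0$. We pass from $\ff_j$ to $\ff_{j+1}$ by adding this band with $c=1/k^2$. Then
\[
m=v=g_j/d,\qquad r_{j+1}^2\sigma^2\le g_j,\qquad b_j\lesssim r_j^{z-2}.
\]
Equation (\ref{chi}) gives both $\chi\le1+m$ and $\chi^2\le(1-m)^2+mr_j^2|\ff_j|^2$.

For small $g$, Eq.~(\ref{step}) shows by induction that $r_j^2\av{|\ff_j|^2}\le1$. Put $u_j=\av{q_j}$ and $w_j=r_j^2\av{q_j|\ff_j|^2}$. Equation (\ref{step}) and the conditional independence of $q'$ and $\ff'$ give
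\begin{align}
u_{j+1}&\le(1-m+m^2)\,u_j+m\,w_j+b_j,\\
w_{j+1}&\le\av{\big[(\chi^2+v)q_j+b_j\big]\big[e^{-2}\chi^2r_j^2|\ff_j|^2+g_j\big]}
\le\tfrac14w_j+2g\,u_j+b_j .
\end{align}
The combination $y_j=u_j+4gw_j$ therefore satisfies $y_{j+1}\le e^{-\beta}y_j+2b_j$, where $\beta=g/d-O(g^2)$. For small $g$ we have $0<\beta<z-2$, and hence $u_j\lesssim r_j^\beta$.

Equation (\ref{var}) gives $\cD(\lambda)\lesssim r_j^\beta+\lambda r_j^{-2}$. Choosing $r_j\asymp\lambda^{1/(2+\beta)}$, we obtain $M(t)\lesssim t^{2/(2+\beta)}$. Together with Eq.~(\ref{loglow}), this shows that for small $g$ and $d=1,2$,
\begin{equation}\label{logweak}
1-\frac g{2d}\le\liminf_{t\to\infty}\frac{\ln M(t)}{\ln t}
\le\limsup_{t\to\infty}\frac{\ln M(t)}{\ln t}\le1-\frac g{2d}+O(g^2).
\end{equation}
For $d\ge3$ the same holds with $1-g/2$ on the left. The first order term agrees with that of a frozen potential \cite{bg,abk}.

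\subsubsection{Strong coupling}

Now let $r_j=r_04^{-j}$, with $r_0$ so small that every band has weight $g_j\ge g$. We take $c=d/(g_jk^2)$, so that
\[
m=1,\qquad v\le d/g,\qquad r_{j+1}^2\sigma^2\le d^2/g,\qquad b_j\lesssim r_j^{z-2}.
\]
Fix $0<\epsilon<1$ and $p\ge2$ such that
\begin{equation}
\varrho\equiv4\epsilon^2+5(3/4)^p<4^{2-z},
\end{equation}
and put $X_j=r_j|\ff_j|/\epsilon$. Then $\chi^2\le\min(4,\epsilon^2X_j^2)$. By Eq.~(\ref{path}),
\[
X_{j+1}\le\tfrac12X_j+r_{j+1}|\xxi|/\epsilon\le\max\big(\tfrac34X_j,\;3r_{j+1}|\xxi|/\epsilon\big).
\]
If $g$ exceeds a threshold $g_0$ which depends only on $d$ and $z$, then $v\le\epsilon^2$ and $\av{(3r_{j+1}|\xxi|/\epsilon)^p}_\cB\le1$. It follows that $\av{1+X_{j+1}^p}_\cB\le2+(3/4)^pX_j^p$, and so $\av{X_j^p}$ stays bounded. Moreover
\[
(\chi^2+v)\big[2+(3/4)^pX_j^p\big]\le2\epsilon^2(1+X_j^2)+5(3/4)^pX_j^p\le\varrho\,(1+X_j^p).
\]
Using Eq.~(\ref{step}) and conditional independence, we find
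\begin{equation}
\av{q_{j+1}(1+X_{j+1}^p)}\le\varrho\av{q_j(1+X_j^p)}+O(r_j^{z-2}).
\end{equation}
Since $\varrho<4^{2-z}$, this gives $\av{q_j}\lesssim r_j^{z-2}$, and therefore $\cD(\lambda)\lesssim r_j^{z-2}+\lambda r_j^{-2}$. With $r_j\asymp\lambda^{1/z}$ this has the same order as the lower bound (\ref{low}). We conclude that
\begin{equation}\label{logstrong}
M(t)\asymp t^{2/z}\qquad\text{for all }g\ge g_0(d,z).
\end{equation}
The upper and lower growth exponents thus tend to $1$ as $g\to0$, and equal $2/z$ on a half line. Neither can be an analytic function of $g>0$, and in this sense the tracer undergoes a dynamical transition.

\section{Application to some special cases}

\subsection{Gaussian ferromagnet}

Take $\tilde\Delta=k^2+m_0^2$ and $\tilde K=1$ below the cutoff, with $\tilde R=1$ (model A) or $\tilde R=k^2$ (model B). If $m_0>0$ or $d\ge3$, the integral $I$ is finite, so $D_e>0$ at every coupling. At the critical point $m_0=0$ we have $s=d$ and $a_0=\kappa_\phi$, with $z=2$ for model A and $z=4$ for model B.

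In one dimension $g=h^2/(\pi T)$, and Eq.~(\ref{main2}) gives
\begin{equation}
\av{x(t)^2}\sim\frac{8T}{\sqrt\pi\,h^2}(\kappa_\phi t)^{1/2}\quad\text{(model A)},\qquad
\av{x(t)^2}\sim\frac{4\sqrt2\,T}{\Gamma(5/4)\,h^2}(\kappa_\phi t)^{1/4}\quad\text{(model B)}.
\end{equation}
In two dimensions, which is the case of an inclusion in a membrane, $g=h^2/(2\pi T)$. For model A we obtain
\begin{equation}
\av{|\xx(t)|^2}\sim\frac{32\pi T\kappa_\phi}{h^2}\,\frac t{\ln t}.
\end{equation}
Model B belongs to the family $s=2<z$. Its growth exponents are $1-h^2/(8\pi T)+O(h^4)$ at weak coupling, and exactly $1/2$ at strong coupling.

These laws do not follow from the geometric resummation of the lowest order correction, that is, from treating Eq.~(\ref{up}) as an equality. For model A that resummation puts $\kappa_\phi+D$ in place of $\kappa_\phi$. For model B it gives $t^{1/2}$ in one dimension and $t/\ln t$ in two.

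\subsection{Protein coupled to membrane curvature}

For the Helfrich model we have $d=2$, $\tilde\Delta=\kappa_bk^4+\sigma_0k^2$, $\tilde K=k^2$ and $\tilde R=1/(4\eta_sk)$. Here $\kappa_b$ is the bending rigidity, $\sigma_0$ the tension and $\eta_s$ the solvent viscosity. The integral $I$ is finite even at zero tension, so $D_e>0$ for all $h$. At strong coupling Eq.~(\ref{strong}) gives
\begin{equation}
D_e\sim\frac{\pi T\kappa_\phi}{h^2\eta_s}\left[\int_0^\Lambda\frac{k^4\,dk}{(\kappa_bk^2+\sigma_0)^2}\right]^{-1}.
\end{equation}

\subsection{A single mode}

The range of validity of Eq.~(\ref{pert}) was tested in \cite{dd} on a one-dimensional field with the modes $k=\pm1$, $D=a=1$ and total weight $h^2/\pi$. The perturbative value $1-h^2/(2\pi)$ becomes negative for $h^2>2\pi$. Our results give, for all $h$,
\begin{equation}
\frac1{1+h^2/\pi}\le D_e\le\frac1{1+h^2/(2\pi)} .
\end{equation}
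The upper bound is exact to order $h^2$, and the lower bound is asymptotically exact as $h\to\infty$.

\section{Conclusions}

Under detailed balance, the integral which appears in the weak coupling formula of D\'emery and Dean decides, at every coupling, whether the tracer diffuses normally. When it converges, it bounds the exact diffusion constant from both sides. When it diverges for a power law spectrum, the late time motion is that of a linear Langevin equation with memory, with no renormalization of the amplitude. Slow logarithmically correlated fields are the only exception, and there the exponent changes with the coupling before locking to $2/z$.

Two questions are not settled here. In the logarithmic case we have not located the transition, nor found the exponent at intermediate coupling. Our arguments also use reversibility and the Gaussian law of the field seen from the tracer. They therefore do not cover the passive tracer, or the other models of \cite{dd} with $T_\phi\ne\zeta T_x$. It would be interesting to know whether the fractional Brownian limit persists for all positive values of the feedback.

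\end{document}
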